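# A short proof of the Gwynne–Miller theorem on chordal SLE₆ explorations of a quantum disk

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gwynne and Miller identified the surfaces cut out by chordal SLE₆ on a quantum disk, and the law of its boundary length process. They deduced this from the quantum wedge case by conditioning a second SLE₆ on a rare event and passing to a limit. We give a direct proof of their full result from the same wedge theorem. The disk has an explicit local density with respect to the wedge, and the mean value property shows that this density can be computed either before or after cutting along the curve.

## 1. Statement and context

Put $\gamma=\sqrt{8/3}$, $Q=2/\gamma+\gamma/2$ and $a=Q-\gamma=\gamma/4$. For a field $\phi$ and a conformal map $g$, write
$$\phi^g=\phi\circ g+Q\log|g'|.$$
Quantum surfaces are fields modulo these coordinate changes. We write $\nu_\phi$ for quantum boundary length.

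Let $(\mathbb H,\phi,0,\infty)$ be a quantum disk or a $\gamma$-quantum wedge. Let $\eta$ be an independent chordal SLE₆ from $0$ to $\infty$, parametrized by quantum natural time, with duration $S\in(0,\infty]$. For $u<S$ we use the following notation.

- $K_u$ is the closed hull of $\eta([0,u])$, and $\mathcal W_u=(\mathbb H\setminus K_u,\phi,\eta(u),\infty)$ is the unexplored surface.
- $\hat L_u$ and $\hat R_u$ are the quantum lengths of the outer boundary of $K_u$ to the left and right of $\eta(u)$.
- $L_u=\hat L_u-\nu_\phi(K_u\cap\mathbb R_-)$, $R_u=\hat R_u-\nu_\phi(K_u\cap\mathbb R_+)$, and $Z=(L,R)$.
- A *bubble* is a surface that $\eta$ disconnects from its target, marked at the point where it is closed. Bubbles correspond to downward jumps of $L$ and $R$, and the size of the jump is the boundary length of the bubble.
- $\Pi_u$ is the path $Z|_{[0,u]}$ together with the bubbles attached to its jumps.

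Let $\mathrm{QD}_{l,r}$ be the law of the doubly marked quantum disk with left and right boundary lengths $l$ and $r$. Write $\mathbb P_{l,r}$ for the law of this disk with its curve, and $\mathbb P_\infty$ for the wedge with its curve. Under $\mathbb P_{l,r}$ and for $u\ge S$, set $Z_u=(-l,-r)$ and let $\mathcal W_u$ be a point. Under $\mathbb P_\infty$, the processes $L$ and $R$ are independent and $3/2$-stable with no upward jumps. Finally, put
$$T_{l,r}=\inf\{u: L_u\le -l\text{ or }R_u\le -r\},\qquad \Lambda_u=l+r+L_u+R_u .$$

**Theorem 1** ([GM, Theorems 1.1 and 1.2]). *For every $l,r>0$ and every $u\ge0$, the following hold under $\mathbb P_{l,r}$.*

1. *Almost surely $S<\infty$ and $S=\inf\{v:L_v=-l\}=\inf\{v:R_v=-r\}$. Moreover $\eta(v)\to\infty$ and $Z_v\to(-l,-r)$ as $v\uparrow S$.*
2. *The law of $Z|_{[0,u]}$ restricted to $\{u<S\}$ has density*
$$\Big(1+\frac{L_u+R_u}{l+r}\Big)^{-5/2}\mathbf 1_{\{u<T_{l,r}\}}$$
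*with respect to its law under $\mathbb P_\infty$.*
3. *Given $Z|_{[0,u]}$, the surface $\mathcal W_u$ and the bubbles cut out by time $u$ are independent. The surface $\mathcal W_u$ has law $\mathrm{QD}_{l+L_u,\,r+R_u}$. The bubbles are singly marked quantum disks whose boundary lengths are the jump sizes.*

### Previous work

The only proof of Theorem 1 that I know is the original one [GM]. It starts from the wedge theorem of Duplantier, Miller and Sheffield [DMS]. A second SLE₆ is conditioned, on an event of probability of order $\varepsilon^{5/2}$, to cut off an approximate disk. Conditional laws are then passed to the limit in a topology on beaded curve-decorated surfaces. The proof also uses a measurability lemma from a companion paper. Part 1 is proved separately, using reversibility of SLE₆ and the mating-of-trees theorem.

Several later works prove related statements.

- Miller, Sheffield and Werner [MSW] treat CLE explorations of disks.
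- Ang, Holden, Sun and Yu [AHSY] prove welding theorems for forested disks, for all $\kappa'\in(4,8)$.
- Ang and Mithal [AM] deduce radial analogues of Theorem 1 from radial welding theorems.
- Da Silva, Powell and Watson [DPW] study SLE₆ aimed at interior points, starting from the mating-of-trees theorem for the disk.
- Ang [Ang] proves a quantum zipper for Liouville fields with an arbitrary insertion at infinity. It is stated at stopping times determined by the curve alone.

### What is new

The contribution is the proof. Its core is one Gaussian computation (Lemma 3), which turns the wedge theorem into an exact identity for the disk (Proposition 4). There is no second curve to condition on, no rare event and no convergence of surfaces. Part 1 follows from the same identity, without reversibility or mating of trees. No finite-volume welding theorem and no lemma of [GM] is used. The core argument also works for every $\kappa'\in(4,8)$; see Section 6.

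Two tools are borrowed. Uniform embedding is due to Ang, Holden and Sun [AHS]. Lemma 2 is a form of [AHS, Theorem 2.13] and [Ang, Proposition 5.1], and we include its short proof. The idea of changing an insertion by weighting with the exponential of a circle average comes from [AHS] and [ARS].

## 2. Inputs

The facts about quantum surfaces listed here are also inputs of [GM]. Theorem numbers for [DMS] are those used there.

**The wedge and the disk** [DMS, §§4.4–4.5]. Let $B_\rho=\{|z|<\rho\}$, and set
$$X_\rho(\phi)=(\text{average of }\phi\text{ on }\mathbb H\cap\partial B_\rho)+Q\log\rho .$$
A field is determined by its radial process $Y_t=X_{e^t}$ and its lateral part, which has mean zero on each of these semicircles.

Both for the wedge and for the infinite measure $\mathcal M$ on doubly marked disks, the lateral part is that of a free-boundary Gaussian free field (GFF). It is independent of $Y$, and its law is invariant under dilations. The process $Y$ is a time change of $\frac2\gamma\log e$. For the wedge, $e$ is a Bessel process of dimension $5/2$. For $\mathcal M$, it is a Bessel excursion of dimension $3/2$.

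Equivalently, $Y$ comes from $-\infty$, and after it first hits a level $x$ it is a Brownian motion with variance $2$ per unit time and constant drift. With a suitable normalization of $\mathcal M$, the parameters are:

| | mass $m(x)$ of paths that hit $x$ | drift |
|---|---|---|
| wedge | $1$ | $+a$ |
| $\mathcal M$ | $e^{-ax}$ | $-a$ |

Adding $\frac2\gamma\log\lambda$ to the field multiplies lengths by $\lambda$. It preserves the wedge law, multiplies $\mathcal M$ by $\lambda^{1/2}$, and takes $\mathrm{QD}_{l,r}$ to $\mathrm{QD}_{\lambda l,\lambda r}$. So the perimeter $\ell$ has density proportional to $\ell^{-3/2}$ under $\mathcal M$. The marked points are independent samples from boundary length [DMS, Proposition A.8]. Hence, for some $C\in(0,\infty)$,
$$\mathcal M=C\iint (l+r)^{-5/2}\,\mathrm{QD}_{l,r}\,dl\,dr. \tag{1}$$
For every $l,r$, the law $\mathrm{QD}_{l,r}$ is obtained from the singly marked disk of perimeter $l+r$ by placing the second mark so that the two arcs have lengths $l$ and $r$.

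**The wedge theorem** [DMS, Theorems 1.16 and 1.18, Corollary 1.19]. Under $\mathbb P_\infty$ we have $S=\infty$, and:

- **(W1)** $L$ and $R$ are independent $3/2$-stable processes with no upward jumps. Given $Z$, the bubbles are independent quantum disks with the prescribed boundary lengths.
- **(W2)** $\mathcal W_u$, decorated by the rest of the curve, has law $\mathbb P_\infty$.
- **(W3)** The decorated wedge is almost surely determined by $Z$ and the bubbles.

By (W2) and (W3), $\mathcal W_u$ is a function of the increments and bubbles after time $u$. By (W1), these are independent of $\Pi_u$. Thus
$$\text{under }\mathbb P_\infty,\quad \mathcal W_u\text{ is a wedge independent of }\Pi_u. \tag{2}$$

**SLE₆** [RS], [Law, Chapter 6]. We use scale invariance and the domain Markov property. Almost surely the curve is transient, swallows every real point, and misses any given nonzero real point. We also use locality: curves with the same start and different boundary targets can be coupled to agree until they hit the arc between the targets.

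**Natural time.** By (W1) and the law of large numbers, the natural time of a segment of $\eta$ is a fixed constant times
$$\lim_{\varepsilon\to0}\varepsilon^{3/2}\,\#\{\text{bubbles of length}>\varepsilon\text{ cut out by the segment}\}.$$
On a disk, natural time is defined by local absolute continuity, so the same formula holds. As on the wedge, it is a finite, continuous, strictly increasing function of capacity time, and $Z$ is right-continuous with no upward jumps.

The formula shows that natural time is intrinsic and additive. It is multiplied by $\lambda^{3/2}$ when lengths are multiplied by $\lambda$. It is also local:

- **(N)** Fix the curve and an open set $U\ni0$. The event $\{u<S,\ K_u\subset U\}$ is determined by $\phi|_U$. On this event, so are $\eta|_{[0,u]}$ and $\Pi_u$.

Here $\phi|_U$ means the restriction to $U\cap\mathbb H$. Given $\phi$, natural time $u$ is a stopping time for the curve. The domain Markov property therefore gives:

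- **(M)** On $\{u<S\}$, given $(\Pi_u,\mathcal W_u)$, the rest of the curve is an independent SLE₆ on $\mathcal W_u$, in natural time.

Finally, write $\underline L_u=\inf_{[0,u]}L$ and $\underline R_u=\inf_{[0,u]}R$. For $u<S$,
$$\nu_\phi(K_u\cap\mathbb R_-)=-\underline L_u,\qquad \hat L_u=L_u-\underline L_u, \tag{3}$$
and likewise on the right. Indeed, the swallowed length is nondecreasing, while $\hat L$ is nonnegative and vanishes when $\eta$ reaches the leftmost point of $K_u\cap\mathbb R$. In particular, $\hat L_u$ and $\hat R_u$ are functions of $\Pi_u$.

## 3. Cutting the disk measure

The *uniform embedding* of a surface $(\mathbb H,\phi,0,\infty)$ is the field $\phi(\lambda\,\cdot)+Q\log\lambda$, where $\lambda$ is sampled from the Haar measure $a\,d\lambda/\lambda$. Its law does not depend on the initial embedding. Let $\mathsf W$ and $\mathsf D$ be the σ-finite laws of the uniform embeddings of the wedge and of $\mathcal M$.

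**Lemma 2.** *The measure $\mathsf W$ is the law of $h+c-(Q-a)\log|\cdot|$, where $h$ is a free-boundary GFF and $c$ is independent with Lebesgue law. For every $\rho>0$,*
$$\mathsf D=e^{-aX_\rho}\,\mathsf W\quad\text{on }\sigma(\phi|_{B_\rho}). \tag{4}$$

*Proof.* Dilations translate $Y$ in time and preserve the law of the lateral part. So we need only consider $Y$.

Start a Brownian motion of variance $2$ at $x$. Its expected occupation density at $y>x$ is $1/a$ if the drift is $a$, and $e^{-a(y-x)}/a$ if the drift is $-a$. Multiplying by $m(x)$ shows that in both cases the occupation measure of $Y$ is $m(y)\,dy/a$.

By the Markov property, after uniform embedding $Y_s$ has law $m(y)\,dy$ for each $s$, and then continues as a Brownian motion with drift $\pm a$. For the wedge, this is the radial process of the stated field.

By Girsanov's theorem, changing the drift from $a$ to $-a$ on $[s,t]$ has density $e^{-a(Y_t-Y_s)}$. So on $\sigma(Y|_{[s,t]})$,
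$$\frac{d\mathsf D}{d\mathsf W}=e^{-aY_s}\,e^{-a(Y_t-Y_s)}=e^{-aY_t}.$$
Letting $s\to-\infty$ gives (4). ∎

The next lemma says that the density in (4) may be computed in any coordinate tangent to the identity at infinity.

Let $U\ni0$ be a bounded Jordan domain symmetric about $\mathbb R$, and let $\mathcal F_U=\sigma(\phi|_U)$. Call $(g,\rho)$ *admissible* for $U$ if:

- $g$ is conformal on a neighborhood of $\{|z|\ge\rho\}$ and maps this set into $\mathbb C\setminus\overline U$;
- $g(\bar z)=\overline{g(z)}$, and $g(z)=z+O(1)$ at infinity.

**Lemma 3.** *Let $H\ge0$ and $g$ be $\mathcal F_U$-measurable, and suppose $(g,\rho)$ is admissible on $\{H>0\}$. Then*
$$\mathsf D[H]=\mathsf W\big[H\,e^{-aX_\rho(\phi^g)}\big].$$

*Proof.* Let $V$ be the complement of $\overline U$ in the Riemann sphere. Let $G$ be its Dirichlet Green function, with singularity $-\log|z-w|$.

Since $c$ has Lebesgue law, we may normalize $h$ inside $U$, which makes $c$ measurable with respect to $\mathcal F_U$. The Markov property of the GFF (see [BP]) then gives, under $\mathsf W$,
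$$\phi=\mathfrak h-(Q-a)\log|\cdot|+h^V\quad\text{on }V\cap\mathbb H .$$
Here $\mathfrak h$ is $\mathcal F_U$-measurable, symmetric about $\mathbb R$, and harmonic on $V$, including at $\infty$. The field $h^V$ is an independent centered Gaussian field with covariance $G(z,w)+G(z,\bar w)$.

Condition on $\mathcal F_U$. Then $g$ is fixed and $X_\rho(\phi^g)$ is Gaussian. We compute its mean and variance by the mean value property on $\Delta=\{|z|\ge\rho\}\cup\{\infty\}$.

The functions $\mathfrak h\circ g$, $\log|g(z)/z|$ and $\log|g'|$ are symmetric and harmonic on $\Delta$. Their values at $\infty$ are $\mathfrak h(\infty)$, $0$ and $0$. So the mean is
$$\mathfrak h(\infty)+a\log\rho .$$

By symmetry, the variance is twice the average of $G(g(z),g(w))$ over $|z|=|w|=\rho$. The function
$$G(g(z),g(w))+\log|1/z-1/w|$$
is harmonic in each variable on $\Delta$. Its value $k$ at $(\infty,\infty)$ depends only on $U$, because in the coordinate $1/z$ the map $g$ fixes $0$ with derivative $1$. The average of $-\log|1/z-1/w|$ is $\log\rho$. So the variance is $2(k+\log\rho)$.

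It follows that
$$\mathsf W\big[e^{-aX_\rho(\phi^g)}\mid\mathcal F_U\big]
=e^{-a\mathfrak h(\infty)-a^2\log\rho+a^2(k+\log\rho)}
=e^{-a\mathfrak h(\infty)+a^2k}.$$
This does not depend on $(g,\rho)$. We may therefore replace $g$ by the identity and take $\rho$ so large that $\overline U\subset B_\rho$. The claim is then (4). ∎

Let $P_u$ be the law of $\Pi_u$ under $\mathbb P_\infty$.

**Proposition 4.** *Decorate $\mathcal M$ with an independent SLE₆, and fix $u>0$. On $\{u<S\}$, the law of $(\Pi_u,\mathcal W_u)$ is $P_u\otimes\mathcal M$ restricted to the event that the left and right boundary lengths of the surface exceed $\hat L_u$ and $\hat R_u$, respectively.*

*Proof.* Write $\mathsf W$ and $\mathsf D$ also for their products with the law of SLE₆. On $\{u<S\}$, let $g:\mathbb H\to\mathbb H\setminus K_u$ be the conformal map with $g(0)=\eta(u)$ and $g(z)=z+O(1)$. Put $\psi=\phi^g$.

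Dilating $(\phi,\eta)$ dilates $\psi$ by the same factor and leaves $\Pi_u$ unchanged. Since SLE₆ is scale invariant, the law of $(\Pi_u,\psi)$ is that of $(\Pi_u,\mathcal W_u)$ with the surface uniformly embedded. In particular, (2) says that
$$(\Pi_u,\psi)\text{ has law }P_u\otimes\mathsf W\text{ under }\mathsf W. \tag{5}$$

Fix $\rho>0$, and consider the following event for the pair $(\Pi_u,\psi)$:
$$E_\rho=\{\nu_\psi((-\rho,0])>\hat L_u,\ \ \nu_\psi([0,\rho))>\hat R_u\}.$$
Let $H\ge0$ be a function of $(\Pi_u,\psi|_{B_\rho})$ that vanishes off $E_\rho$. Set $H=0$ on $\{u\ge S\}$.

On $E_\rho$, the closed interval that $g$ maps to the outer boundary of $K_u$ lies in $(-\rho,\rho)$. So $g$ extends by reflection to a neighborhood of $\{|z|\ge\rho\}$. The Jordan curve $g(\partial B_\rho)$ surrounds both $K_u$ and $g(B_\rho\cap\mathbb H)$.

List the symmetric polygonal Jordan domains that contain $0$ and have rational vertices as $U_1,U_2,\dots$. On $E_\rho$, let $J$ be the first $j$ such that $\partial U_j$ separates $g(\partial B_\rho)$ from $g(\partial B_{2\rho})$. Then $(g,2\rho)$ is admissible for $U_J$.

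Fix the curve. By (N), the event $E_\rho\cap\{J=j\}$ belongs to $\mathcal F_{U_j}$, and on this event $g$ and $H$ are $\mathcal F_{U_j}$-measurable. Apply Lemma 3 to $H\mathbf 1_{\{J=j\}}$, sum over $j$, and integrate over the curve. This gives the first equality below. The other two are (5) and (4):
$$\mathsf D[H]=\mathsf W\big[He^{-aX_{2\rho}(\psi)}\big]
=(P_u\otimes\mathsf W)\big[He^{-aX_{2\rho}}\big]
=(P_u\otimes\mathsf D)[H].$$

The events $E_\rho$ and the σ-fields $\sigma(\Pi_u,\psi|_{B_\rho})$ increase with $\rho$. The measures are σ-finite on each of these σ-fields, since $\mathsf D[|X_\rho|\le n]<\infty$. By the monotone class theorem, the law of $(\Pi_u,\psi)$ under $\mathsf D$ agrees with $P_u\otimes\mathsf D$ on each $E_\rho$, and hence on their union.

This union is the event in the statement. Under $\mathsf D$ it holds whenever $u<S$, because $K_u$ is bounded.

It remains to undo the uniform embedding. Restrict both measures to the event that the point bisecting the $\nu_\psi$-length of $\mathbb R_+$ lies in $[1,e^{1/a}]$. For each surface, this set of embeddings has Haar mass $1$. ∎

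## 4. Fixing the boundary lengths

**Proposition 5.** *For all $l,r>0$, all $u\ge0$ and all measurable $F,G\ge0$,*
$$\mathbb E_{l,r}\big[F(\Pi_u)\,G(\mathcal W_u);\,u<S\big]
=\mathbb E_\infty\Big[F(\Pi_u)\Big(\frac{l+r}{\Lambda_u}\Big)^{5/2}\mathrm{QD}_{l+L_u,\,r+R_u}[G];\,u<T_{l,r}\Big]. \tag{6}$$

*Proof.* The case $u=0$ is trivial, so let $u>0$.

*Step 1: almost every $(l,r)$.* The boundary lengths $(l',r')$ of $\mathcal W_u$ and $(l,r)$ of the original disk satisfy $(l',r')=(l,r)+Z_u$. By (3), the constraints $l'>\hat L_u$ and $r'>\hat R_u$ become $\underline L_u>-l$ and $\underline R_u>-r$, that is, $u<T_{l,r}$.

Insert (1) on both sides of Proposition 4 and make this change of variables. For every measurable $f\ge0$, we obtain
$$\iint f(l,r)\,(l+r)^{-5/2}\,\mathbb E_{l,r}[FG;\,u<S]\,dl\,dr
=\iint f(l,r)\,\mathbb E_\infty\big[F\,\Lambda_u^{-5/2}\,\mathrm{QD}_{l+L_u,r+R_u}[G];\,u<T_{l,r}\big]\,dl\,dr .$$
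The σ-fields involved are countably generated. So for each $u$ and almost every $(l,r)$, (6) holds for all $F$ and $G$.

*Step 2: every position of the target.* Take $u=1$. By Fubini's theorem there is a null set $N\subset(0,\infty)$ with the following property: if $l+r\notin N$, then (6) holds at $(l-\delta,r+\delta)$ for almost every $\delta\in(0,l)$. Fix such $l$, $r$ and $\delta$.

Move the target of a $\mathrm{QD}_{l,r}$ disk by length $\delta$ along its left boundary. The result has law $\mathrm{QD}_{l-\delta,r+\delta}$. By locality, couple the curves aimed at the two targets so that they agree until they hit the arc between the targets. By (3), for either curve, the event that this arc has not been hit by time $1$ is $\{1<T_{l-\delta,r}\}$.

On this event the two copies of $\Pi_1$ coincide, and the two unexplored surfaces differ only by the same move of the target. The weight in (6) depends on $(l,r)$ only through $l+r$. So (6) holds at $(l,r)$ for every $F$ supported on $\{1<T_{l-\delta,r}\}$.

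Now let $\delta\downarrow0$ through good values. These events increase to $\{1<T_{l,r}\}$. Under $\mathbb P_{l,r}$ this is $\{1<S\}$, by (3) and the boundedness of the hulls. Hence (6) holds at $u=1$ whenever $l+r\notin N$. By scaling, it holds at $(l,r,u)$ whenever $(l+r)u^{-2/3}\notin N$.

*Step 3: every $(l,r,u)$.* Choose $v\in(0,u)$ with $(l+r)v^{-2/3}\notin N$, so that (6) holds at time $v$. Then $\Lambda_v$ has a Lebesgue density on $\{v<S\}$, since it has one under $\mathbb P_\infty$. So $\Lambda_v(u-v)^{-2/3}\notin N$ almost surely on this event.

By (M), we may therefore apply (6) again, to $\mathcal W_v$ for time $u-v$. The two weights multiply:
$$\Big(\frac{l+r}{\Lambda_v}\Big)^{5/2}\Big(\frac{\Lambda_v}{\Lambda_u}\Big)^{5/2}=\Big(\frac{l+r}{\Lambda_u}\Big)^{5/2}.$$
The two survival events combine to $\{u<T_{l,r}\}$. By (W1), the concatenation of independent samples of $P_v$ and $P_{u-v}$ has law $P_u$. This proves (6). ∎

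## 5. Proof of Theorem 1

**Part 2** is (6) with $G=1$.

**Part 1.** We first show that $S<\infty$. Take total masses in Proposition 4, and use (1) and stable scaling:
$$\iint(l+r)^{-5/2}\,\mathbb P_{l,r}[S>u]\,dl\,dr
=\tfrac43\,\mathbb E_\infty\big[(\hat L_u+\hat R_u)^{-1/2}\big]
\le\tfrac43\,u^{-1/3}\,\mathbb E_\infty\big[\hat L_1^{-1/2}\big].$$

The last expectation is finite. Indeed, by time reversal $\hat L_1$ has the law of $\sup_{[0,1]}L$. Since $L$ has no upward jumps, its supremum up to an independent exponential time $\mathbf e$ is exponentially distributed [Ber, Chapter VII], so it has a finite moment of order $-1/2$. By scaling, this supremum has the law of $\mathbf e^{2/3}\hat L_1$.

Letting $u\to\infty$ gives $\mathbb P_{l,r}[S=\infty]=0$ for almost every $(l,r)$. For arbitrary $(l,r)$, formula (6) shows that on $\{1<S\}$ the surface $\mathcal W_1$ is a quantum disk whose pair of boundary lengths has a Lebesgue density. By (M), $S<\infty$ almost surely.

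As $u\uparrow S$, capacity time tends to infinity, so $\eta(u)\to\infty$ by transience. The hulls $K_u$ for $u<S$ are bounded and exhaust $\mathbb R$. By (3), $\underline L_u>-l$ for $u<S$, and $\underline L_u\downarrow-l$ as $u\uparrow S$. The same holds on the right. Since $Z_S=(-l,-r)$, the two formulas for $S$ follow.

It remains to show that $\Lambda_u\to0$ as $u\uparrow S$. This suffices because $l+L_u$ and $r+R_u$ are positive. Fix $\varepsilon,\delta>0$ and a finite set of times. Let $\sigma$ be the first time $u$ in this set at which $\Lambda_u>\varepsilon$ and $\underline L_u<-l+\delta$. Apply (6) to each event $\{\sigma=u\}$ and sum:
$$\mathbb P_{l,r}[\sigma<S]\le\Big(\frac{l+r}{\varepsilon}\Big)^{5/2}p(\delta),
\qquad p(\delta)=\mathbb P_\infty\big[\exists u:\ -l<\underline L_u<-l+\delta\big].$$
Let the finite set increase to the positive rationals. Since $Z$ is right-continuous and $\underline L_u\downarrow-l$,
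$$\mathbb P_{l,r}\Big[\limsup_{u\uparrow S}\Lambda_u>\varepsilon\Big]\le\Big(\frac{l+r}{\varepsilon}\Big)^{5/2}p(\delta).$$

In the wedge, the point $x<0$ with $\nu_\phi([x,0])=l$ is independent of the trace of $\eta$. The trace is closed, so it almost surely misses a neighborhood of $x$. By (3), $p(\delta)\to0$ as $\delta\to0$. This proves Part 1.

**Part 3.** The weight in (6) depends only on $Z|_{[0,u]}$. So on $\{u<S\}$ the claim follows from (6) and (W1).

To treat $\{S\le u\}$, fix a rational $v$ and work on $\{v<S\}$. By the case just proved and (M), given $Z|_{[0,v]}$, the bubbles cut out by time $v$ are independent of $\mathcal W_v$ and its curve. The latter determine the rest of $Z$. So these bubbles remain independent quantum disks when we condition on all of $Z$.

Every bubble is cut out before some rational $v<S$. By Part 1, $S$ is a function of $Z$, and $Z$ has no jump at $S$. Hence, given $Z$, the bubbles are independent quantum disks indexed by its jumps. On $\{S\le u\}$, the path $Z|_{[0,u]}$ determines $Z$, and $\mathcal W_u$ is a point. This completes the proof. ∎

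## 6. Other values of κ′

Section 3 uses neither locality nor the value of $a$. Let $\kappa'\in(4,8)$, $\gamma=4/\sqrt{\kappa'}$ and $a=\gamma-2/\gamma>0$. The two rows of the table in Section 2 then describe the $(4/\gamma-\gamma/2)$-quantum wedge and the measure on beads of a $3\gamma/2$-quantum wedge. The cited results of [DMS] give (W1)–(W3) for SLE$_{\kappa'}$ on the first of these surfaces, with stable index $\kappa'/4$.

Proposition 4 therefore holds for SLE$_{\kappa'}$ on these beads, with the same proof. Disintegrate it over the boundary lengths. For each $u$ and almost every pair of initial lengths, this gives Part 3 of Theorem 1 on $\{u<S\}$, with beads in place of doubly marked disks. This is an almost-everywhere form of the extension expected in [GM, §1.2]. We do not claim it for every pair of lengths, since Step 2 of Section 4 uses locality.
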